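\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\cratio}{cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\title[Convergence of circle patterns and quadratic differentials]{Convergence of circle patterns and quadratic differentials on complex projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

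\begin{document}

\begin{abstract}
Let $V$ be a finite subset of a closed hyperbolic surface $X$. We consider the space of all circle patterns on complex projective surfaces that have the same intersection angles as the Delaunay pattern of $V$. We show that this space converges in $C^1$ to the space of projective structures over $X$ if and only if $V$ becomes dense. On bounded sets the $C^1$ error is comparable, from above and from below, to $\int_X\dist(x,V)^2\,dA$. Discrete holomorphic quadratic differentials converge to classical ones as a consequence. Nothing is assumed about vertex degrees, intersection angles or the shapes of triangles. This answers a question of Lam in every genus $g\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

In discrete conformal geometry, two circle patterns are regarded as conformally equivalent when their combinatorics and intersection angles agree. In the plane, this point of view is justified by the theorem of Rodin and Sullivan \cite{RS} and its successors, which recover the Riemann mapping in the limit of refinement.

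On a closed surface there is more to justify. Circles make sense in every complex projective structure, and the patterns with given angles move in a family with $6g-6$ real parameters. If the angles are a discrete conformal structure, this family should approximate the projective structures on \emph{one} Riemann surface, and its tangent vectors should approximate holomorphic quadratic differentials. On the other hand, the conjecture of Kojima, Mizushima and Tan \cite{KMT} predicts that the same family passes over \emph{every} Riemann surface. Lam \cite[Section 1]{Lam} asked whether refinement reconciles the two pictures, by making the family tangent to a fiber over the Teichm\"uller space. In this article we prove that it does, for arbitrary triangulations, and we determine the exact order of the error.

Throughout, $M$ is a closed oriented surface of genus $g\geq2$ with a triangulation $(V,E,F)$, and $d=6g-6$. Loops and multiple edges are allowed, and incidences are counted on the universal cover. When the vertices are placed on the Riemann sphere, an edge $ij$ with left face $\{ijk\}$ and right face $\{jil\}$ has the cross ratio
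\[
\cratio_{ij}=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)}.
\]

\begin{definition}[\cite{Lam}]
A Delaunay angle structure is a function $\Theta:E\to[0,\pi)$ with the following properties. The edges with $\Theta>0$ define a cell decomposition of $M$. The sum of $\Theta$ along a simple contractible closed dual path is $2\pi$ if the path surrounds a single vertex, and is larger otherwise.

We denote by $P(\Theta)$ the set of all $\cratio:E\to\C\setminus\{0\}$ with $\Arg\cratio=\Theta$ such that, at each vertex $i$ with neighbors $1,\dots,n$ in clockwise order,
\begin{equation}\label{eq:system}
\prod_{j=1}^n\cratio_{ij}=1,\qquad \sum_{k=1}^n\prod_{j=1}^k\cratio_{ij}=0 .
\end{equation}
\end{definition}

Each $\cratio\in P(\Theta)$ determines a projective structure on $M$ carrying a Delaunay circle pattern. Thus we have continuous maps
\[
P(\Theta)\xrightarrow{\ f\ }P(M)\xrightarrow{\ \pi\ }\mathcal T(M)
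\]
to the space of marked projective structures and to the Teichm\"uller space. Using the hyperbolic metric of the Riemann surface $X=\pi f(\cratio)$, we define
\[
h(\cratio):=\max_{x\in X}\dist(x,V),\qquad \eps(\cratio):=\int_X\dist(x,V)^2\,dA .
\]
By \cite[Theorem 4]{BS}, there is exactly one $\cratio_0\in P(\Theta)$ for which $f(\cratio_0)$ is Fuchsian, that is, induced by a hyperbolic metric. We write $X_\Theta$, $h(\Theta)$ and $\eps(\Theta)$ for $\pi f(\cratio_0)$, $h(\cratio_0)$ and $\eps(\cratio_0)$. Every nonempty finite subset of a closed hyperbolic surface arises in this way from its Delaunay triangulation.

The Schwarzian derivative relative to the Fuchsian structure makes $P(M)$ a smooth vector bundle over $\mathcal T(M)$. Its fiber over $X$ is the space $Q(X)$ of holomorphic quadratic differentials. We fix a diffeomorphism $\mathcal T(M)\cong\R^d$ and a trivialization of this bundle, and obtain global coordinates
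\[
(\pi,S):P(M)\to\R^d\times\R^d
\]
in which the Fuchsian structures are given by $S=0$.

\begin{theorem}\label{thm:main}
For every $r>0$ there are constants $\eps_0,C>0$ with the following property. Let $\Theta$ be a Delaunay angle structure on any triangulation of $M$, with $|X_\Theta|\le r$ and $\eps(\Theta)\le\eps_0$. Then
\[
\{\cratio\in P(\Theta):\ |\pi f(\cratio)|<2r,\ |Sf(\cratio)|<r\}
\]
is a manifold, and $f$ maps it diffeomorphically onto the graph $\{(Y(s),s):|s|<r\}$ of a smooth map $Y$. This map satisfies
\[
Y(0)=X_\Theta,\qquad C^{-1}\eps(\Theta)\ \le\ \|dY_0\|\ \le\ \sup_{|s|<r}\|dY_s\|\ \le\ C\,\eps(\Theta).
\]
\end{theorem}

In particular, the angles determine the conformal structure of a pattern in the given bounded set up to an error $O(h(\Theta)^2)$. Every projective structure over $X_\Theta$ in that set is approximated to the same order by one that carries a pattern with these angles. The lower bound holds for coarse triangulations as well, which gives a criterion for convergence.

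\begin{theorem}\label{thm:criterion}
Let $\Theta_n$ be Delaunay angle structures on triangulations of $M$, with $X_{\Theta_n}\to X$. The following are equivalent.
\begin{enumerate}[(i)]
\item $h(\Theta_n)\to0$.
\item The tangent spaces of $f(P(\Theta_n))$ at the Fuchsian points converge to the tangent space of the fiber $\pi^{-1}(X)$.
\item $f(P(\Theta_n))$ converges to $\pi^{-1}(X)$ in $C^1$ on bounded sets. That is, for every $r>|X|$ and all large $n$, its part in $\{|\pi|<2r,\ |S|<r\}$ is the graph of a map $Y_n$ on $\{|s|<r\}$, and $Y_n\to X$ in $C^1$.
\end{enumerate}
\end{theorem}

The real solutions $q=\dot\cratio/\cratio$ of the linearization of \eqref{eq:system} are the \emph{discrete holomorphic quadratic differentials} \cite{LP,Lam}. They form a vector space $Q^{\R}(\cratio)$. We write $\ii=\sqrt{-1}$.

\begin{theorem}\label{thm:qd}
For every compact $K\subset P(M)$ there are constants $\eps_0,r_0,C>0$ with the following property. Let $\cratio\in P(\Theta)$ satisfy $f(\cratio)\in K$ and $\eps(\cratio)\le\eps_0$, and put $X=\pi f(\cratio)$. Then there is a real linear isomorphism $Q(X)\to Q^{\R}(\cratio)$, $\phi\mapsto q^\phi$, such that $\phi$ and $q^\phi$ induce the same variation of $S$. In a normalized projective chart $z$ on a ball of radius $r_0$ (Section \ref{sec:cp1}), every smooth function $\chi$ with compact support satisfies
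\[
\Bigl|\ \ii\sum_{ij\in E}q^\phi_{ij}\,\frac{\bar z_j-\bar z_i}{z_j-z_i}\,\chi_{ij}-\iint\phi\,\chi\,dx\,dy\ \Bigr|\le C\sqrt{\eps(\cratio)}\ \|\phi\|\,\|\nabla\chi\|_{L^2},
\]
where $\chi_{ij}$ is the mean of $\chi$ over the segment $[z_i,z_j]$.
\end{theorem}

The main difficulty is that the triangulations have no local regularity. There is no ring lemma, triangles can be arbitrarily thin, and arbitrarily many disks can overlap. For this reason we never estimate an individual cross ratio. We integrate $q$ to a vector field that is projective on each face and compare it with a smooth field that induces the same change of holonomy. The difference satisfies a $\bar\partial$-estimate and an energy estimate, and the two together control it. A separate extremal length argument shows that a fine pattern and a coarse pattern in a compact part of $P(M)$ cannot have the same angles.

Section \ref{sec:background} fixes notation and collects the tools. Section \ref{sec:slope} estimates the angle between $Q^\R(\cratio)$ and the fiber of $\pi$ and proves Theorem \ref{thm:qd}. Section \ref{sec:projection} passes to the nonlinear statements, Theorems \ref{thm:main} and \ref{thm:criterion}. Examples and open questions follow in Sections \ref{sec:examples} and \ref{sec:discussion}.

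\subsection{Related work}
Earlier results fall into two groups.
\begin{enumerate}[(i)]
\item \emph{A fixed triangulation.} For tori, Lam \cite{Lam} showed that $\pi\circ f$ is a covering with at most one branch point, and later that it is a homeomorphism \cite{Lam2}. For $g\ge2$, Schlenker and Yarmola \cite{SY} proved that it is proper. Bonsante and Wolf \cite{BW} for packings, and Schlenker \cite{Sch} for Delaunay patterns, proved that $P(\Theta)$ is a manifold immersed by $f$. Li and Xiang \cite{LX} have recently proposed a proof of the Kojima--Mizushima--Tan conjecture for packings. These results give no estimate that is uniform in the triangulation.
\item \emph{Refinement.} He and Schramm \cite{HS1} proved that packings with arbitrary combinatorics approximate the Riemann mapping. Convergence at the level of Schwarzian derivatives was obtained for planar configurations with lattice-like structure, by He and Schramm \cite{HS2} and by B\"ucking \cite{Bu1,Bu2}. In the linear theory, Bobenko and Skopenkov \cite{BSk} proved convergence of period matrices when angles are bounded below, and Gurel-Gurevich, Jerison and Nachmias \cite{GJN} treated the planar Dirichlet problem without regularity assumptions. A relative of our upper bound in Kleinian groups is the theorem of Kent and Minsky \cite{KM} that a deep collar about a totally geodesic boundary forces the skinning map to have small diameter.
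\end{enumerate}
What is new here is the convergence of the deformation space itself, together with the sharp rate. It holds near every projective structure, whether or not the holonomy is discrete. The proofs use none of the results in (i). Ideas borrowed from earlier work are credited where they appear.

\section{Background}\label{sec:background}

We fix a compact set $K\subset P(M)$ and consider projective structures $Z\in K$, with $X=\pi(Z)$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$, and the phrase ``$h$ is small'', refer to constants that depend only on $K$. They never depend on the triangulation or on $\Theta$. Note that
\begin{equation}\label{eq:heps}
h(\cratio)^4\lesssim\eps(\cratio)\lesssim h(\cratio)^2 .
\end{equation}

\subsection{Complex projective structures}\label{sec:cp1}
We refer to \cite{Du} for the classical theory. The \emph{normalized chart} at $x\in M$ is the projective chart $z$ with $z(x)=0$ in which the hyperbolic metric of $X$ is $(1+O(|z|^2))|dz|^2$. It is unique up to rotation and depends smoothly on $(Z,x)$. We fix $r_0>0$ so that balls of radius $20r_0$ are embedded disks on which the normalized chart at the center is $2$-bi-Lipschitz. The transition maps between these charts have uniformly bounded derivatives.

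A \emph{projective field} is a vector field that is a polynomial of degree at most two in projective charts. The holonomy map is a local biholomorphism (Hejhal, Earle, Hubbard). Hence $T_ZP(M)$ is the first cohomology of $\pi_1(M)$ with values in the projective fields on the universal cover $\hat M$. The kernel of $d\pi$ is the complex subspace $Q(X)$. Here $\phi\in Q(X)$ corresponds to the cocycle $\gamma^*W-W$ of a holomorphic field $W$ on $\hat M$ with $W'''=\phi$.

Given a cocycle representing $c\in T_ZP(M)$, there is a unique smooth field $w$ on $\hat M$ such that $\gamma^*w-w$ is this cocycle and
\[
\mu:=\bar\partial w
\]
is a harmonic Beltrami differential. Existence follows from a partition of unity and Hodge theory. Uniqueness holds because $X$ has no nonzero holomorphic vector field. The differential $\mu$ represents $d\pi(c)$. All norms on harmonic Beltrami differentials are equivalent, and $\|\mu\|\asymp|d\pi(c)|$. By linearity and compactness, in each normalized chart we can subtract a projective field from $w$ so that
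\begin{equation}\label{eq:w}
\|w\|_{C^3}\lesssim|c| .
\end{equation}

\subsection{Delaunay condition}\label{sec:delaunay}
Let $\cratio\in P(\Theta)$ and $Z=f(\cratio)$. Each face $\tau$ has a circumdisk $D_\tau\subset\hat M$. This is an open round disk that is \emph{empty}, meaning that it contains no vertex. We use Thurston's description of the projective surface $M\setminus V$, see \cite{KP} and \cite[Section 3]{SY}.

The vertices of $\tau$ span an ideal triangle in the Poincar\'e metric of $D_\tau$. Between the two triangles at an edge $ij$ lies a crescent, projectively equivalent to the sector $\{0\le\arg\zeta\le\Theta_{ij}\}$. The triangles and crescents tile $M\setminus V$. The rays of the sector are called \emph{leaves}, and each leaf is a complete geodesic of an empty round disk. The \emph{Thurston metric} equals the Poincar\'e metric on the triangles and $|d\zeta|/|\zeta|$ on the crescents. On every empty round disk, it is at most the Poincar\'e metric of that disk.

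\subsection{Discrete holomorphic quadratic differentials}\label{sec:hqd}
By \cite[Section 2.5]{Lam}, a function $q:E\to\R$ lies in $Q^\R(\cratio)$ if and only if, at every vertex $i$,
\begin{equation}\label{eq:q}
\sum_jq_{ij}=0,\qquad\sum_j\frac{q_{ij}}{z_j-z_i}=0 .
\end{equation}
Since $\sum_j\Theta_{ij}=2\pi$, the system \eqref{eq:system} amounts to $3|V|$ real equations in the $|E|=3|V|+d$ unknowns $\log|\cratio_{ij}|$. Hence
\begin{equation}\label{eq:dim}
\dim Q^\R(\cratio)\ge d .
\end{equation}
If equality holds, then $P(\Theta)$ is a manifold near $\cratio$ with tangent space $Q^\R(\cratio)$. In that case $f$ is smooth near $\cratio$, because the holonomy depends analytically on the cross ratios.

We integrate $q$ as in Lam and Pinkall \cite{LP}. For an oriented edge $ij$, the projective field
\[
J_{ij}:=\frac{(z-z_i)(z-z_j)}{z_j-z_i}\,\partial_z
\]
does not depend on the chart, and \eqref{eq:q} says that $\sum_jq_{ij}J_{ij}=0$. So there are projective fields $v_\tau$, one for each face of $\hat M$, with
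\begin{equation}\label{eq:jump}
v_{\mathrm{right}}-v_{\mathrm{left}}=q_{ij}J_{ij}.
\end{equation}
The velocity $\dot z_i:=v_\tau(z_i)$ is the same for all faces at $i$, and differentiating the cross ratio gives $\dot\cratio/\cratio=q$. The differences $\gamma^*v-v$ are global projective fields and define a class $c=c(q)\in T_ZP(M)$. At smooth points of $P(\Theta)$ we have $c(q)=df(q)$. Let $w$ be the smooth field with the same cocycle as $v$. Then
\begin{equation}\label{eq:xi}
\xi_\tau:=v_\tau-w
\end{equation}
is invariant under deck transformations. It has a well defined value at each vertex, and $\bar\partial\xi_\tau=-\mu$.

\subsection{Piecewise linear interpolation}
The following estimate is known in numerical analysis as the circumradius condition \cite{KT}.

\begin{lemma}\label{lem:interp}
Let a Euclidean triangle have circumdisk $D$ of radius $R$. For $G\in C^2(\bar D)$, let $IG$ be the real affine function that agrees with $G$ at the vertices. Then on $D$, with absolute constants,
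\[
|G-IG|\lesssim R^2\sup|D^2G|,\qquad |D(G-IG)|\lesssim R\sup|D^2G| .
\]
\end{lemma}
\begin{proof}
We may assume that $G$ is real and $\sup|D^2G|=1$. Let $p$ be the vertex opposite the longest side, let $\ell$ be the length of that side and $\alpha$ the angle at $p$. By Rolle's theorem, the derivatives of $G-IG$ at $p$ along the two adjacent sides are at most $\ell$ in absolute value. So its gradient at $p$ has length at most $2\ell/\sin\alpha=4R$. Both bounds follow by integration from $p$.
\end{proof}

\begin{lemma}\label{lem:fine}
Suppose $f(\cratio)\in K$ and $h=h(\cratio)$ is small.
\begin{enumerate}[(i)]
\item In a normalized chart, each circumdisk $D_\tau$ near the ball of radius $10r_0$ is a Euclidean disk of radius $R_\tau\lesssim h$. The straight triangles spanned by the faces tile a region containing this ball. We denote their areas by $A_\tau$.
\item Let $m$ be the transition map to a second normalized chart, and let $Im$ be its piecewise linear interpolation. Then $H:=m^{-1}\circ Im$ satisfies $H=\mathrm{id}+O(R_\tau^2)$ and $DH=\mathrm{id}+O(R_\tau)$ on $\tau$. The numbers $A_\tau$ and $R_\tau$ depend on the chart only up to bounded factors.
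\item $\eps(\cratio)\asymp\sum_{\tau\in F}A_\tau R_\tau^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take the normalized chart at a vertex of $\tau$. If the developed image of $D_\tau$ were not a Euclidean disk of radius $O(h)$, it would contain a disk tangent to it at this vertex whose radius is a large multiple of $h$. That disk lies in the chart and is empty, contrary to the definition of $h$. The transition maps send small disks to disks of comparable radius, so the claim holds in the other charts too. All straight triangles are therefore positively oriented. Straightening moves points by $O(h)$, so it has degree one and the triangles tile.

(ii) Apply Lemma \ref{lem:interp} to $m$. The areas are comparable because $Im$ maps the straight triangles of the first chart to those of the second.

(iii) Each point of a triangle is within $R_\tau$ of a vertex, so $\eps\lesssim\sum A_\tau R_\tau^2$. Conversely, consider the faces with $t\le R_\tau<2t$. On the disk concentric with $D_\tau$ of half the radius, $\dist(\cdot,V)\ge c_0t$ for a constant $c_0>0$. By the Vitali covering lemma, these faces have total area $\lesssim\area\{\dist(\cdot,V)\ge c_0t\}$. Multiply by $t^2$ and sum over dyadic $t$.
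\end{proof}

\section{Circle patterns on complex projective surfaces}\label{sec:slope}

The aim of this section is the following infinitesimal form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:slope}
Let $\cratio\in P(\Theta)$ with $f(\cratio)\in K$, and write $\eps=\eps(\cratio)$.
\begin{enumerate}[(i)]
\item If $\cratio=\cratio_0$, then $\dim Q^\R(\cratio)=d$ and $q\mapsto c(q)$ is injective. Some $q\neq0$ satisfies $|d\pi(c(q))|\gtrsim\eps\,|c(q)|$.
\item If $h(\cratio)$ is small, then $q\mapsto dS(c(q))$ is an isomorphism $Q^\R(\cratio)\to\R^d$. Every $q$ satisfies $|d\pi(c(q))|\lesssim\eps\,|dS(c(q))|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{lem:lower} below. For (ii), Lemma \ref{lem:upper} gives $|d\pi(c)|\lesssim\eps|c|$, and hence $|c|\asymp|dS(c)|$ for small $\eps$. If $c=0$, the same lemma gives $\xi_\tau=0$ for all $\tau$, so $q=0$ by \eqref{eq:jump}. Thus $q\mapsto dS(c(q))$ is injective, and it is onto by \eqref{eq:dim}.
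\end{proof}

\subsection{Lower bound}\label{sec:lower}
Here $\cratio=\cratio_0$, and the pattern need not be fine. We identify $\hat M$ with the unit disk and realize the faces as hyperbolic geodesic triangles. Their circumdisks are empty, so their diameters are bounded.

The argument is a higher genus version of Lam's comparison of discrete and smooth Dirichlet energies on the torus \cite[Section 4.2]{Lam}. Harmonic functions are replaced by solutions of $\Delta U=2U$, whose discrete counterparts were studied by Izmestiev and Lam \cite{IL}.

The rate of rotation of a holomorphic field $W$ is
\[
\rot W:=\Imag\Bigl(W'+\frac{2\bar z}{1-|z|^2}W\Bigr).
\]
This operation commutes with hyperbolic isometries. It vanishes on $\ii$ times a Killing field, since Killing fields are divergence free. Direct differentiation shows that $U=\rot W$ satisfies
\begin{equation}\label{eq:hess}
\Hess U-U\,g_X=\Imag(W'''dz^2),
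\end{equation}
where $g_X$ is the hyperbolic metric. In particular $\Delta U=2U$.

Let $H_\R\subset T_ZP(M)$ consist of the classes of cocycles with values in Killing fields. It is tangent to the Fuchsian locus, which is a section of $\pi$. As $Q(X)$ is a complex subspace, it follows that
\[
T_ZP(M)=Q(X)\oplus H_\R=Q(X)\oplus\ii H_\R .
\]
Let $\phi=\phi(q)$ be the component of $c(q)$ in $Q(X)$ with respect to the second splitting. We can choose $W$ with $W'''=\phi$ so that the cocycle of $v-W$ takes values in $\ii$ times the Killing fields. Then the function
\[
e:=\rot(v_\tau-W)\quad\text{on }\tau
\]
descends to $X$.

\begin{lemma}\label{lem:identity}
The function $e$ is continuous, and
\[
\int_X\bigl(|\nabla e|^2+2e^2\bigr)\,dA=-2\Real\int_X\mu\,\phi\,dx\,dy .
\]
The map $q\mapsto\phi(q)$ is an isomorphism $Q^\R(\cratio_0)\to Q(X)$.
\end{lemma}
\begin{proof}
Move an edge to $z_i=-a$, $z_j=a$ with $0<a<1$, and put $t=2a/(1+a^2)$. Then
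\[
\rot J_{ij}=\frac1t\cdot\frac{2\Imag z}{1-|z|^2}.
\]
This vanishes on the edge, so $e$ is continuous. By \eqref{eq:jump}, the outward normal derivatives of $e$ from the two sides add up to $q_{ij}/t$.

On the real axis, $\rot G\,ds=d\bigl(2\Imag G/(1-x^2)\bigr)$ for every holomorphic field $G$. Evaluating at $\pm a$ gives
\[
\int_{ij}\rot G\,ds=t\bigl(\rot G(z_i)+\rot G(z_j)-2\Imag T(G)\bigr),
\]
where
\[
T(G):=\frac{G'(z_i)+G'(z_j)}2-\frac{G(z_j)-G(z_i)}{z_j-z_i}=-\frac12\int_{z_i}^{z_j}J_{ij}\,G'''\,dz .
\]
We apply this to $G=v_\tau-W$, for which $G'''=-\phi$. Since $\Delta e=2e$ on each face, Green's formula yields
\[
\int_X\bigl(|\nabla e|^2+2e^2\bigr)dA=\sum_{ij\in E}q_{ij}\bigl(e(z_i)+e(z_j)\bigr)-\Imag\sum_{ij\in E}q_{ij}\int_{z_i}^{z_j}J_{ij}\,\phi\,dz .
\]
The first sum vanishes by \eqref{eq:q}. By Stokes' theorem for the forms $\xi_\tau\phi\,dz$, the second sum equals $\int_X\mu\phi\,d\bar z\wedge dz=2\ii\int_X\mu\phi\,dx\,dy$. This proves the identity.

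If $\phi=0$, then $e=0$, and the formula for the normal derivatives gives $q=0$. Surjectivity follows from \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:lower}
Theorem \ref{thm:slope}(i) holds.
\end{lemma}
\begin{proof}
The dimension and the injectivity follow from Lemma \ref{lem:identity}. Let $\phi_1,\dots,\phi_d$ be an orthonormal real basis of $Q(X)$, and let $q_k,c_k,\mu_k,e_k$ be the corresponding objects.

Use the hyperboloid model, and place a face $\tau$ within bounded distance of a base point. On $\tau$ consider the maps $E_k(x):=\nabla e_k(x)-e_k(x)\,x\in\R^{2,1}$ and $E:=(E_1,\dots,E_d)$. In the Euclidean norm, $|E_k|^2\asymp|\nabla e_k|^2+e_k^2$. By \eqref{eq:hess}, the differential $dE_k$ is the traceless symmetric endomorphism associated with $-\Imag\phi_k$. The $\phi_k$ have no common zero, so $|dE(\eta)|\gtrsim|\eta|$ for all tangent vectors $\eta$. The second derivatives of $E$ are bounded.

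In the Klein model, $\tau$ is a Euclidean triangle. Divide it into a fixed large number of congruent triangles $\sigma$ similar to $\tau$. If $x_\sigma$ is the centroid of $\sigma$, Taylor's formula gives constants $c_0,C_0>0$ with
\[
\int_\sigma|E|^2\ge c_0\int_\sigma|x-x_\sigma|^2-C_0\area(\sigma)\diam(\sigma)^4\gtrsim\area(\sigma)\diam(\sigma)^2 .
\]
Summing over $\sigma$ and $\tau$ and using Lemma \ref{lem:identity}, we get
\[
\sum_k\|\mu_k\|\gtrsim\sum_k\int_X\bigl(|\nabla e_k|^2+2e_k^2\bigr)dA\gtrsim\sum_\tau\area(\tau)\diam(\tau)^2\ge\eps .
\]
So $\|\mu_k\|\gtrsim\eps$ for some $k$. Since $d\pi$ is injective on $\ii H_\R$, we have $|c_k|\lesssim1+\|\mu_k\|$. As $\eps$ is bounded, $\|\mu_k\|\gtrsim\eps|c_k|$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}
Now $f(\cratio)\in K$ is arbitrary and $h=h(\cratio)$ is small. For $q\in Q^\R(\cratio)$ and the fields \eqref{eq:xi}, put
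\[
L_\tau:=\|\xi_\tau\|_{C^1(D_\tau)},\quad N_\tau:=\|\xi_\tau\|_{C^2(D_\tau)},\quad L^2:=\sum_\tau A_\tau L_\tau^2,\quad N^2:=\sum_\tau A_\tau N_\tau^2 .
\]
Up to bounded factors, it does not matter which normalized chart is used for a face.

\begin{lemma}\label{lem:upper}
We have $N\lesssim\sqrt\eps\,|c|$ and $\|\mu\|\lesssim\eps\,|c|$.
\end{lemma}
\begin{proof}
Choose a maximal $r_0$-separated set $\{x_\alpha\}\subset X$, with normalized charts $z_\alpha$. Let $B^k_\alpha$ be the ball of radius $kr_0$ about $x_\alpha$. In each chart we subtract the same projective field from $v$ and $w$, so that \eqref{eq:w} holds.

\smallskip
\emph{Step 1: the $\bar\partial$-estimate.} We show that
\begin{equation}\label{eq:step1}
L\lesssim hN,\qquad\|\mu\|\lesssim\sqrt\eps\,N .
\end{equation}
Call a function \emph{negligible} if its $L^2$ norm is $O(hN)$ and its $L^1$ norm is $O(\sqrt\eps N)$. By Lemma \ref{lem:fine} and the Cauchy--Schwarz inequality, this holds for any function that is bounded on each face by $R_\tau$ times a function of total $L^2$ norm $O(N)$.

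Let $\xi_\alpha$ be the piecewise linear interpolation of the vertex values of $\xi$ in the chart $z_\alpha$. Lemma \ref{lem:interp} gives
\begin{equation}\label{eq:xialpha}
\xi_\alpha=\xi_\tau+O(R_\tau^2N_\tau),\qquad D\xi_\alpha=D\xi_\tau+O(R_\tau N_\tau)\qquad\text{on }\tau .
\end{equation}
Hence $\|\xi_\alpha\|_{H^1}\lesssim N$, and $\bar\partial\xi_\alpha+\mu$ is negligible.

We claim that $\xi_\alpha-\xi_\beta$ is negligible on $B^3_\alpha$ whenever this ball meets $B^2_\beta$. Let $m=z_\beta\circ z_\alpha^{-1}$, and let $H$ be as in Lemma \ref{lem:fine}(ii). Let $G$ be the coefficient of $\xi_\beta$ in the chart $z_\beta$, regarded as a function of $z_\alpha$. Then $G\circ H$ is the piecewise linear interpolation of $m'\xi$ in the chart $z_\alpha$. Therefore
\[
G\circ H=m'\xi_\alpha+O(R_\tau^2N_\tau).
\]
Since $H-\mathrm{id}$ has Lipschitz constant $O(h)$, the maps $H_t=(1-t)\,\mathrm{id}+tH$ are uniformly bi-Lipschitz. For almost every $x\in\tau$,
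\[
|G(H(x))-G(x)|\lesssim R_\tau^2\int_0^1|DG(H_t(x))|\,dt ,
\]
and the integral has $L^2$ norm $O(N)$ by a change of variables. So $G-m'\xi_\alpha$ is negligible, which is the claim.

Take a partition of unity $\theta_\alpha$ subordinate to the balls $B^2_\alpha$, with bounded derivatives. Then $\tilde\xi:=\sum\theta_\alpha\xi_\alpha$ is a Lipschitz vector field on $X$. Since $\sum\bar\partial\theta_\alpha=0$, the claim shows that $\nu:=\bar\partial\tilde\xi+\mu$ is negligible. The harmonic differential $\mu$ is orthogonal to $\bar\partial\tilde\xi$, so
\[
\|\mu\|_{L^2}^2=\langle\nu,\mu\rangle\le\|\nu\|_{L^1}\|\mu\|_{L^\infty},\qquad\|\bar\partial\tilde\xi\|_{L^2}\le\|\nu\|_{L^2}\lesssim hN .
\]
The first inequality gives $\|\mu\|\lesssim\sqrt\eps N$. The second gives $\|\tilde\xi\|_{L^2}\lesssim hN$, because $\bar\partial$ is elliptic and injective on the vector fields of $X$. By the claim again, $\|\xi_\alpha\|_{L^2(B^3_\alpha)}\lesssim hN$. The interior estimate for $\bar\partial$ now yields
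\[
\|\xi_\alpha\|_{H^1(B^2_\alpha)}\lesssim\|\bar\partial\xi_\alpha\|_{L^2(B^3_\alpha)}+\|\xi_\alpha\|_{L^2(B^3_\alpha)}\lesssim hN .
\]
By \eqref{eq:xialpha}, $L_\tau\lesssim|\xi_\alpha|+|D\xi_\alpha|+R_\tau N_\tau$ at every point of $\tau$. Each face lies in some $B^2_\alpha$, so $L\lesssim hN$.

\smallskip
\emph{Step 2: the energy estimate.} Put $N':=N+\sqrt\eps|c|$. Work in a chart $z=z_\alpha$ with straight triangles, and define
\[
u:=\Imag v_\tau'\ \text{ on }\tau,\qquad U:=\Imag\partial_zw .
\]
The affine function $\Imag J_{ij}'$ vanishes on $[z_i,z_j]$ and has normal derivative $2/|z_j-z_i|$ towards the left. So $u$ is continuous and piecewise linear. Moreover, the equations $\sum_jq_{ij}=0$ say that
\begin{equation}\label{eq:harmonic}
\iint\nabla u\cdot\nabla\psi=0
\end{equation}
for every piecewise linear $\psi$ with compact support. This is the harmonicity of $u$ for the cotangent Laplacian, found in \cite{LP}. The smooth function $U$ satisfies $|D^2U|\lesssim|c|$ and $\Delta U=4\Imag\partial_z^2\mu=O(\|\mu\|)$.

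Let $e:=u-IU$. Since $u-U=\Imag\partial_z\xi_\tau$, Lemma \ref{lem:interp} gives
\[
e=\Imag\partial_z\xi_\tau+O(R_\tau^2|c|),\qquad\nabla e=\nabla\Imag\partial_z\xi_\tau+O(R_\tau|c|).
\]
Hence $\|e\|_{L^2}\lesssim L+\sqrt\eps|c|$ and $\|e\|_{H^1}\lesssim N'$. Conversely, $\bar\partial\xi_\tau=-\mu$ implies $|D^2\xi_\tau|\lesssim|\nabla\Imag\partial_z\xi_\tau|+\|\mu\|$, and $D^3\xi_\tau=-D^3w=O(|c|)$. Therefore
\begin{equation}\label{eq:Ntau}
N_\tau\lesssim L_\tau+|\nabla e|+\|\mu\|+R_\tau|c|\qquad\text{on }\tau .
\end{equation}

Let $\theta$ be a cutoff function supported in $B_\alpha^3$ and equal to $1$ on $B^2_\alpha$, and put $\psi:=I(\theta^2e)$. As $e$ is affine on each face, Lemma \ref{lem:interp} gives
\[
\nabla\psi=\theta^2\nabla e+2\theta e\nabla\theta+O\bigl(h(|e|+|\nabla e|)\bigr),\qquad\|\psi\|_{H^1}\lesssim N' .
\]
By \eqref{eq:harmonic},
\[
\iint\nabla e\cdot\nabla\psi=\iint\nabla(U-IU)\cdot\nabla\psi+\iint\psi\,\Delta U=O\bigl((\sqrt\eps|c|+\|\mu\|)N'\bigr).
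\]
The last two displays imply
\[
\iint\theta^2|\nabla e|^2\lesssim N'\bigl(L+\|\mu\|+\sqrt\eps|c|+hN'\bigr).
\]
We sum over $\alpha$ and use \eqref{eq:Ntau}. Since $L+\|\mu\|\lesssim hN$ by \eqref{eq:step1} and \eqref{eq:heps}, we arrive at
\[
N'^2\lesssim hN'^2+\sqrt\eps\,|c|\,N' .
\]
For small $h$ the first term can be absorbed, and $N\lesssim\sqrt\eps|c|$. Then \eqref{eq:step1} gives $\|\mu\|\lesssim\eps|c|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qd}]
By Theorem \ref{thm:slope}(ii), there is a unique $q=q^\phi$ with $dS(c(q))=dS(\phi)$, and $|c(q)-\phi|\lesssim\eps\|\phi\|$. Apply \eqref{eq:w} to $c(q)-\phi$. In the given chart, we obtain a holomorphic $W$ with $W'''=\phi$ and $\|w-W\|_{C^3}\lesssim\eps\|\phi\|$. Let $v''$ be the function equal to the constant $v_\tau''$ on each straight triangle. Lemma \ref{lem:upper} gives
\[
\|v''-W''\|_{L^2}\lesssim\sqrt\eps\,\|\phi\| .
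\]
From left to right across an edge, $v''$ jumps by $2q_{ij}/(z_j-z_i)$. By Stokes' theorem,
\[
\iint v''\,\partial_z\chi\,dx\,dy=\frac{\ii}2\sum_\tau v_\tau''\int_{\partial\tau}\chi\,d\bar z=-\ii\sum_{ij\in E}q_{ij}\frac{\bar z_j-\bar z_i}{z_j-z_i}\chi_{ij}.
\]
Since $\iint W''\partial_z\chi=-\iint\phi\chi$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Projection to the Teichm\"uller space}\label{sec:projection}

\subsection{Fineness is determined by the angles}
Theorem \ref{thm:slope}(ii) says nothing about coarse patterns. The next proposition shows that they do not occur in bounded parts of $P(\Theta)$ when $\eps(\Theta)$ is small.

\begin{proposition}\label{prop:fineness}
For every $\delta>0$ there is $h_0=h_0(\delta,K)>0$ with the following property. If $\cratio,\cratio'\in P(\Theta)\cap f^{-1}(K)$ and $h(\cratio)\le h_0$, then $h(\cratio')\le\delta$.
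\end{proposition}

The proof is a length--area argument in the spirit of Schramm's transboundary extremal length \cite{Schr} and of \cite{HS1}. Because the disks may overlap without bound, we first have to group them into clusters that suit both patterns at once.

Let $\Gamma$ be the dual graph with edge lengths $\Theta$, in which edges of length zero are contracted. This compact metric graph depends only on $\Theta$. For a pattern in $P(\Theta)\cap f^{-1}(K)$, collapsing the ideal triangles and the leaves of Section \ref{sec:delaunay} defines a homotopy equivalence
\[
\kappa:M\setminus V\to\Gamma ,
\]
which is $1$-Lipschitz for the Thurston metric. For $y\in\Gamma$ let $\Phi(y)\subset M$ be the closure of $\kappa^{-1}(y)$. It is a geodesic or an ideal polygon of an empty round disk, together with its vertices. Distances in $M$ refer to the hyperbolic metric of $X$.

\begin{lemma}\label{lem:fibers}
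\begin{enumerate}[(i)]
\item There is $c_1>0$ such that $\kappa$ maps the ball of radius $c_1\dist(x,V)$ about $x$ into the ball of radius $1/3$ about $\kappa(x)$.
\item Each $\Phi(y)$ contains a point $x$ with $\dist(x,V)\gtrsim\diam\Phi(y)$.
\item If $\mathcal I\subset\Gamma$ is a geodesic segment of length at most $1$, then
\[
\diam\bigcup_{y\in \mathcal I}\Phi(y)\lesssim\sup_{y\in \mathcal I}\diam\Phi(y).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the normalized chart at $x$ there is an empty disk centered at $0$ with radius $\asymp\dist(x,V)$. On its inner half, the Thurston metric is $\lesssim|dz|/\dist(x,V)$.

(ii) Let $D$ be the empty disk of $\Phi(y)$, and use the normalized chart at a vertex $p$ of $\Phi(y)$. By convexity, $\Phi(y)$ contains a geodesic ray of $D$ from $p$ to the circle $|z|=2t$, for some $t\asymp\diam\Phi(y)$ with $t\le r_0$. In the coordinate $\zeta=1/z$, the disk is a half-plane and the ray is perpendicular to its boundary. The first point of the ray with $|\zeta|=1/t$ is therefore at distance at least $1/(2t)$ from the boundary. In the coordinate $z$, the disk of radius $t/3$ about this point lies in $D$.

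(iii) Orient $\mathcal I$. For a leaf $\lambda$ crossed by $\mathcal I$ and $0\le\vartheta\le1$, let $C^+(\lambda,\vartheta)$ be the following closed crescent on the Riemann sphere. It has the developed leaf as one side, lies on the forward side of it, and has angle $\pi/2+\vartheta$. Define $C^-(\lambda,\vartheta)$ in the same way on the backward side.

We claim that all fibers after $\lambda$ develop into $C^+(\lambda,1)$. If $\lambda'$ is reached from $\lambda$ by turning through an angle $\vartheta'\le\vartheta$ in one crescent, then clearly $C^+(\lambda',\vartheta-\vartheta')\subset C^+(\lambda,\vartheta)$. Suppose instead that $\lambda$ and $\lambda'$ are the entering and leaving sides of an ideal triangle. Send their common vertex to $\infty$, so that the circumdisk is the upper half-plane and the two sides are vertical lines over $0$ and $b>0$. Then $C^+(\lambda,\vartheta)=\{-\vartheta\le\arg z\le\pi/2\}$. This convex cone contains the whole forward half of the disk. It also contains its own translate by $b$, which is $C^+(\lambda',\vartheta)$. The claim follows by induction. Likewise, all fibers before $\lambda$ develop into $C^-(\lambda,1)$.

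Let $s$ be the supremum in (iii), and let $\ell=\Lambda s$ for a large constant $\Lambda$. If $\ell>r_0$, there is nothing to prove, since $\diam X$ is bounded. Otherwise, suppose that two points $x_-,x_+$ of the union are at distance at least $\ell$. After shortening $\mathcal I$ and choosing $x_+$ again, they lie in the first and last fibers, and the whole union lies within $2\ell$ of $x_-$. We work in the normalized chart at $x_-$.

As all fibers have diameter at most $s$, some leaf $\lambda$ crossed by $\mathcal I$ is at distance at least $\ell/3$ from both $x_-$ and $x_+$. Let $a,b$ be its endpoints, and put
\[
\zeta=\frac{z-a}{z-b}=1+\frac{b-a}{z-b},\qquad\eta=\frac{|b-a|}{\ell}\lesssim\frac1\Lambda .
\]
In the coordinate $\zeta$, the crescents $C^\pm(\lambda,1)$ are sectors. They share the ray $\lambda$, and their other sides are separated by a gap of angle $\pi-2$. They contain the points $x_\pm$, which lie within $O(\eta)$ of $\zeta=1$. For large $\Lambda$, this forces the common ray to pass within $O(\eta)$ of $1$. So $\lambda$ contains a point with $|z-b|\gtrsim\ell=\Lambda s$. This contradicts $\diam\lambda\le s$ when $\Lambda$ is large.
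\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fineness}]
We mark the objects of $\cratio'$ with primes and write $h=h(\cratio)$. Suppose that some $x_0\in X'$ is at distance at least $\delta$ from all vertices. Put $y_0=\kappa'(x_0)$ and choose $p\in\Phi(y_0)\subset X$. We multiply the length element of $X$ by
\[
\rho(x):=\frac1{\sqrt n\,\bigl(\dist(x,p)+\sqrt h\,\bigr)},\qquad n:=\log\frac1h .
\]
The $\rho$-area of $X$ is $O(1)$. The $\rho$-distance from $p$ to the complement of the ball $B(p,r_0)$ is $\gtrsim\sqrt n$. By Lemma \ref{lem:fibers}(ii), all fibers $\Phi(y)$ have diameter $O(h)$, and $\rho$ is almost constant at that scale. So Lemma \ref{lem:fibers} remains true for the $\rho$-metric. Define a positive bounded function on $\Gamma$ by
\[
s(y):=\max\{\diam_\rho\Phi(y),\ \diam\Phi'(y)\}.
\]

Call $y$ a \emph{peak} if $s\le2s(y)$ on the closed unit ball about $y$. Let $\mathcal N$ be a maximal set of peaks with mutual distances greater than $1$. By Lemma \ref{lem:fibers}(i) and (ii), the set $\kappa^{-1}(B(y,1/3))$ has $\rho$-area $\gtrsim(\diam_\rho\Phi(y))^2$. These sets are disjoint for $y\in\mathcal N$. The same holds in $X'$. Hence
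\begin{equation}\label{eq:squares}
\sum_{y\in\mathcal N}s(y)^2\lesssim1 .
\end{equation}

We claim that every $y\in\Gamma$ has an associated $y^*\in\mathcal N$ with
\begin{equation}\label{eq:cluster}
\diam_\rho\bigl(\Phi(y)\cup\Phi(y^*)\bigr)\lesssim s(y^*),\qquad\diam\bigl(\Phi'(y)\cup\Phi'(y^*)\bigr)\lesssim s(y^*).
\end{equation}
Start with $y_1=y$. If $y_k$ is not a peak, choose $y_{k+1}$ in the unit ball about $y_k$ so that $s(y_{k+1})$ is at least $3/4$ of the supremum of $s$ on that ball. Then $s(y_{k+1})\ge\frac32s(y_k)$. By Lemma \ref{lem:fibers}(iii), in both surfaces the union of the fibers over $y_k$ and $y_{k+1}$ has diameter $O(s(y_{k+1}))$. The process stops at a peak $y_m$, which lies within distance $1$ of some $y^*\in\mathcal N$. Since $s\le 2s(y^*)$ on a segment from $y_m$ to $y^*$, one more use of Lemma \ref{lem:fibers}(iii) and a geometric series give \eqref{eq:cluster}.

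For $a\in\mathcal N$, let $\mathcal C_a\subset X$ and $\mathcal C'_a\subset X'$ be the closures of the unions of the fibers over all $y$ with $y^*=a$. Both have diameter $O(s(a))$ in the respective metrics.

Let $B'$ be the ball of radius $c_1\delta$ about $x_0$. By compactness of $K$, the surface $X'$ contains an annulus foliated by non-contractible circles that all meet $B'$, and that is bi-Lipschitz to $S^1\times[0,1]$ with a constant depending only on $\delta$ and $K$. We write $C_\delta$ for such constants. A uniformly chosen circle avoids the vertices almost surely, and it meets $\mathcal C'_a$ with probability at most $C_\delta s(a)$. By \eqref{eq:squares}, there is a circle $\gamma$ avoiding the vertices with
\[
\sum_{a:\ \mathcal C'_a\cap\gamma\ne\emptyset}s(a)\le C_\delta .
\]

The set $\Sigma:=\kappa^{-1}(\kappa'(\gamma))\subset X$ is connected and contains a loop freely homotopic to $\gamma$. It is covered by the sets $\mathcal C_a$ that occur in the last sum, so $\diam_\rho\Sigma\le C_\delta$. Since $\gamma$ meets $B'$, the set $\kappa'(\gamma)$ comes within $1/3$ of $y_0$. By Lemma \ref{lem:fibers}(iii), $\Sigma$ then comes within $\rho$-distance $O(1)$ of $p$. If $h$ is so small that $\sqrt n$ is much larger than $C_\delta$, then $\Sigma$ lies in the disk $B(p,r_0)$. This is impossible, because $\gamma$ is not contractible.
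\end{proof}

\subsection{Properness}
The next lemma is a special case of the theorem of Schlenker and Yarmola \cite{SY}. For fine patterns it has a short proof, by a count of angles as in Rivin's work \cite{Ri}.

\begin{lemma}\label{lem:compact}
Fix $\Theta$. If $h$ is small on all of $P(\Theta)\cap f^{-1}(K)$, then this set is compact.
\end{lemma}
\begin{proof}
Given a sequence in this set, we may assume that the projective structures and the positions of the vertices converge. All edges are short enough to lie in normalized charts. If no edge shrinks to a point, the cross ratios converge in $\C\setminus\{0\}$, and the limit lies in $P(\Theta)\cap f^{-1}(K)$.

Otherwise, take a connected component of the graph of shrinking edges, and let $\mathcal H$ be the full subcomplex on its vertices. In a chart, $\mathcal H$ shrinks to a point while its outside neighbors stay away. Any vertex enclosed by $\mathcal H$ would belong to the same component, so $\mathcal H$ is simply connected. List the edges leaving $\mathcal H$ in cyclic order as $e_1,\dots,e_m$. Consecutive edges lie in a common straight triangle. Let $\alpha_k$ be the angle between $e_k$ and $e_{k+1}$, and call it \emph{outer} if its vertex is not in $\mathcal H$.

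The angle $\Theta$ of an edge is $\pi$ minus the two opposite angles. Summing gives $\sum\Theta_{e_k}=\sum\alpha_k$. The outward direction of $e_k$ turns by $-\alpha_k$ at an outer angle and by $\alpha_k$ at the others, and by $2\pi$ in total. Hence
\[
\sum_k\Theta_{e_k}=2\pi+2\sum_{\text{outer}}\alpha_k .
\]
There is an outer angle because $\mathcal H$ contains an edge. So the last sum is positive and tends to zero along the sequence. But the left side is constant, a contradiction.
\end{proof}

\subsection{Graph over the fiber}
To obtain the rate $\eps(\Theta)$, we need to control $\eps$ along $P(\Theta)$.

\begin{lemma}\label{lem:gronwall}
Let $\cratio(t)$, $0\le t\le1$, be a smooth path in $P(\Theta)\cap f^{-1}(K)$ along which $h$ is small, and let $\ell$ be the length of its image in $P(M)$. Then $\eps(\cratio(1))\le Ce^{C\ell}\eps(\cratio(0))$, where $C$ depends only on $K$.
\end{lemma}
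\begin{proof}
Let $A_{\tau,i}$ and $R_{\tau,i}$ be the area and circumradius of $\tau$ in the normalized chart at its vertex $i$. The function
\[
\tilde\eps:=\sum_\tau\sum_{i\in\tau}A_{\tau,i}R_{\tau,i}^2
\]
is smooth along the path, and $\tilde\eps\asymp\eps$ by Lemma \ref{lem:fine}.

Fix a time, and let $q$ be the velocity of the path. We represent the variation of the projective structure by developing maps on the fixed surface $\hat M$ with derivative $w$. The vertex $i$ then moves on $M$ with velocity $\xi_\tau(z_i)$. Arrange \eqref{eq:w} in the normalized chart at $i$. This chart depends smoothly on the structure and on the base point. So keeping it normalized amounts to adding a projective field of size $O(|c|+|\xi_\tau(z_i)|)$. Hence, in the moving chart, the vertices of $\tau$ move by a projective field $G$ with $|G'|\lesssim|c|+N_\tau$ on $D_\tau$.

Under $G$, the logarithmic derivative of a side length is $\Real G'$ at the midpoint of the side. That of the circumradius is $\Real G'$ at the circumcenter. Now $4AR^2$ is the product of $R$ and the three side lengths. Using Lemma \ref{lem:upper}, we get
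\[
\Bigl|\frac{d\tilde\eps}{dt}\Bigr|\lesssim\sum_\tau A_\tau R_\tau^2\bigl(|c|+N_\tau\bigr)\lesssim\eps|c|+h\sqrt\eps\,N\lesssim\tilde\eps\,|c| .
\]
Integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=\{|\pi|\le3r,\ |S|\le r\}$. Apply Proposition \ref{prop:fineness} with $\cratio=\cratio_0$. By \eqref{eq:heps}, we can choose $\eps_0$ so that $h$ is as small as we wish on all of $P(\Theta)\cap f^{-1}(K)$. This set is then compact by Lemma \ref{lem:compact}. By Theorem \ref{thm:slope}(ii), the set $\Omega:=P(\Theta)\cap f^{-1}(\operatorname{int}K)$ is a manifold, $S\circ f$ is a local diffeomorphism on it, and
\begin{equation}\label{eq:lip}
|d(\pi f)(q)|\le C\eps(\cratio)\,|d(Sf)(q)|\le\tfrac12|d(Sf)(q)| .
\end{equation}

Consider a radial segment in $\{|s|<r\}$, traversed in either direction. Lift it by $S\circ f$, starting at a point with $|\pi f|<2r$. By \eqref{eq:lip}, $\pi f$ moves by at most $r/2$. So the lift stays in a compact subset of $\Omega$ and exists over the whole segment.

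Let $\sigma(s)$ be the endpoint of the lift of $[0,s]$ that starts at $\cratio_0$. Then $\sigma$ is a smooth section of $S\circ f$, and $|\pi f\sigma|<2r$. Conversely, let $\cratio\in P(\Theta)$ satisfy $|\pi f(\cratio)|<2r$ and $|s|<r$, where $s=Sf(\cratio)$. The lift of $[s,0]$ starting at $\cratio$ ends at a Fuchsian pattern, which must be $\cratio_0$. Lifts are unique, so $\cratio=\sigma(s)$. This proves the first assertion, with $Y=\pi f\sigma$.

The lifted segments have images of length at most $2r$ in $P(M)$. So Lemma \ref{lem:gronwall} gives $\eps(\sigma(s))\lesssim\eps(\Theta)$, and \eqref{eq:lip} gives $\|dY_s\|\lesssim\eps(\Theta)$. Finally, $\|dY_0\|\gtrsim\eps(\Theta)$ by Theorem \ref{thm:slope}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The tangent spaces in (ii) exist by Theorem \ref{thm:slope}(i). Theorem \ref{thm:main} and \eqref{eq:heps} show that (i) implies (iii), and clearly (iii) implies (ii). If (ii) holds, then $\eps(\Theta_n)\to0$ by Theorem \ref{thm:slope}(i), and $h(\Theta_n)\to0$ by \eqref{eq:heps}.
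\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Circle packings}
A circle packing with triangular interstices, together with its dual circles, is a Delaunay pattern whose vertices are the points of tangency. Its angles are $\pi/2$, and $0$ on the diagonals added to triangulate the faces. The space $P(\Theta)$ is then the space of Kojima, Mizushima and Tan of all projective packings with the given nerve \cite[Section 2]{SY}.

Let $r_1,\dots,r_m$ be the radii of the hyperbolic packing. Then
\[
\eps(\Theta)\asymp r_1^4+\dots+r_m^4 .
\]
The lower bound holds because the disks are disjoint and empty. For the upper bound, consider the triangle of centers of three mutually tangent circles, the largest of radius $r_k$. It lies within $2r_k$ of the center of that circle, and $\dist(\cdot,V)\le2r_k$ on it.

Thus, on bounded sets, the $C^1$ distance from the space of packings to the fiber over $X_\Theta$ has order exactly $\sum r_k^4$ once this sum is small, whatever the vertex degrees are.

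\subsection{Number of vertices}
The $t$-neighborhood of $V$ has area $O(|V|t^2)$. Taking $t$ to be a small multiple of $|V|^{-1/2}$ gives $\eps(\Theta)\gtrsim1/|V|$. Maximal separated sets attain this order. Hence the best possible $C^1$ error with $|V|$ vertices is of order $1/|V|$, and no symmetry of the triangulation can improve it.

\subsection{Simultaneous uniformization}
Let $\Theta^+$ and $\Theta^-$ be Delaunay angle structures on $M$ and on $M$ with the opposite orientation. Assume that $X^\pm=X_{\Theta^\pm}$ lie in fixed compact sets and that $\eps(\Theta^\pm)$ are small. By Bers' theorem \cite{Be}, the two Bers slices of $X^+$ and $X^-$ meet transversally at the quasi-Fuchsian group that uniformizes both surfaces. These slices are holonomy images of open subsets of the fibers over $X^\pm$.

By Theorem \ref{thm:main} and the implicit function theorem, the holonomy images of the corresponding pieces of $P(\Theta^+)$ and $P(\Theta^-)$ meet in exactly one point near this group. That point is a quasi-Fuchsian group whose two boundary surfaces carry circle patterns with angles $\Theta^\pm$. Its distance from Bers' group is $O(\eps(\Theta^+)+\eps(\Theta^-))$.

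\section{Discussion and open questions}\label{sec:discussion}

\subsection{Higher order}
We have proved convergence in $C^1$. We do not know whether the higher derivatives of $Y$ are $O(\eps(\Theta))$ on arbitrary triangulations. Lemma \ref{lem:identity} expresses the first order change of the conformal structure through the energy of an approximation error. It is natural to ask whether this term dominates on bounded sets, that is, whether
\[
Y(s)=X_\Theta+dY_0(s)+o(\eps(\Theta)).
\]

\subsection{Large Schwarzian derivatives}
Suppose $h(\Theta_n)\to0$ and $X_{\Theta_n}\to X$. By Theorem \ref{thm:criterion}, patterns in $P(\Theta_n)$ over a fixed Riemann surface other than $X$ have Schwarzian derivatives tending to infinity. This is how the two pictures of the introduction fit together. Our constants depend on a bound for the Schwarzian derivative, so our results give no rate for this divergence. Theorem \ref{thm:main} suggests the order $1/\eps(\Theta_n)$ when the vertices are evenly distributed.

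\end{document}
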